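\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sch}{\mathscr C}
\newcommand{\cE}{\mathscr E}
\newcommand{\cA}{\mathscr A}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ud}{\,{\rm d}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Sharp Sobolev inequalities for the Weyl calculus]{The sharp Sobolev and Hardy--Littlewood--Sobolev inequalities for the Weyl calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $0<\alpha<d$, the Weyl calculus $a\mapsto a(Q,P)$ maps the homogeneous Sobolev space $\dot H^\alpha(\R^{2d})$ into the Schatten class of exponent $2d/(d-\alpha)$. We determine the norm of this map for all $d$ and $\alpha$. With the trace normalised to correspond to Lebesgue measure, it is given by Lieb's constant for the classical Sobolev inequality, and it is not attained. By duality we obtain the sharp Hardy--Littlewood--Sobolev inequality for Wigner functions. The proof rests on a transference theorem: a positivity preserving semigroup on a noncommutative measure space that obeys the sharp Euclidean $L^p$--$L^q$ heat estimates also obeys the sharp Euclidean Hardy--Littlewood--Sobolev inequality.
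\end{abstract}

\maketitle

\section{Introduction}

In 1983, Elliott Lieb \cite{Lieb} found the best constant in the diagonal case of the Hardy--Littlewood--Sobolev inequality. In dual form, and on a space of dimension $2d$, his theorem states that for $0<\alpha<d$ and $r=2d/(d-\alpha)$,
\begin{equation}\label{eq:Lieb}
\|a\|_{L^r(\R^{2d})}^2\le C_{d,\alpha}\|(-\Delta)^{\alpha/2}a\|_{L^2(\R^{2d})}^2,
\end{equation}
where
\begin{equation}\label{eq:C}
C_{d,\alpha}:=\frac1{(4\pi)^{\alpha}}\frac{\Gamma(d-\alpha)}{\Gamma(d+\alpha)}\Bigl(\frac{\Gamma(2d)}{\Gamma(d)}\Bigr)^{\alpha/d}.
\end{equation}
The original proof, and later ones such as \cite{CL,FL}, use the conformal invariance of the problem, in most cases together with rearrangement.

When $\R^{2d}$ is viewed as a phase space, a function $a$ is quantised by the operator $a(Q,P)$ on $L^2(\R^d)$, where $Q$ and $P$ are the position and momentum operators. The integral becomes the trace $\tau=(2\pi)^d\Tr$, and the $L^r$-norm becomes the Schatten norm $\|X\|_r=\tau(|X|^r)^{1/r}$. The quantum Sobolev inequality asks for \eqref{eq:Lieb} with $\|a(Q,P)\|_r$ on the left. It is not a consequence of the classical inequality, since for $r>2$ a symbol in $L^r$ need not even define a bounded operator \cite{Simon}. With an unspecified constant it follows from the noncommutative version \cite{JM} of Varopoulos's theorem \cite{Var}. The best constants in quantum Sobolev inequalities were studied by Lafleche \cite{Laf}, who obtained explicit estimates for them and derived uncertainty principles for the Wigner--Yanase skew information. To our knowledge their values have remained unknown. The classical methods are not available, as the Weyl calculus is covariant under neither dilations nor inversions.

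In the present paper we solve this problem for the whole scale $\dot H^\alpha$. We prove that
\begin{equation}\label{eq:main}
\|a(Q,P)\|_r^2\le C_{d,\alpha}\|(-\Delta)^{\alpha/2}a\|_{L^2(\R^{2d})}^2\qquad(0<\alpha<d),
\end{equation}
that the constant cannot be lowered, and that equality holds only for $a=0$.

Our strategy has a parallel in the work of van Neerven and Portal \cite{NP} on the Weyl calculus of Weyl pairs. They transfer estimates along the Weyl operators to twisted convolutions, which are hard to bound in general. Their key observation is that only Gaussian kernels have to be ``untwisted'': by Mehler's formula these produce the semigroup of the harmonic oscillator, and the semigroup controls the remaining functions of its generator. In our problem one can untwist a general kernel, by taking absolute values, when $r$ is an even integer. This is the argument of Klein and Russo \cite{KR}, and for such $r$ it reduces \eqref{eq:main} to \eqref{eq:Lieb}. For other exponents it fails. We therefore untwist Gaussians only, and then pass from Gaussians to everything else without any loss in the constant.

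The first step is taken in Section \ref{sec:heat}. Convolution with a Gaussian, transferred along the Weyl operators, is a semigroup $(T_t)_{t>0}$ on the Schatten classes, and it satisfies the same $L^p$--$L^q$ bounds as the heat semigroup on $\R^{2d}$. We deduce this, by Gross's method \cite{Gross,BCL,OZ}, from the sharp Hausdorff--Young inequality for the Weyl transform recently proved by Qiu and Xiong \cite{QX}. We claim little novelty for this step; related inequalities for bosonic semigroups can be found in \cite{BM,HKV}.

The second step, in Sections \ref{sec:transport} and \ref{sec:transf}, is the main one. We write a positive operator as
\[
X=V^{-\nu}=\frac1{\Gamma(\nu)}\int_0^\infty s^{\nu}e^{-sV}\,\frac{{\rm d}s}{s},\qquad \nu=d+\alpha,
\]
and treat $V$ as if it were a shifted harmonic oscillator, for which each $e^{-sV}$ would have a Gaussian symbol. Every pairing $\tau(T_t(e^{-sV})e^{-s'V})$ is bounded by the first step, with exponents that we are free to choose as functions of $(s,s',t)$. After this the operators have disappeared, and only the scalar function $s\mapsto\tau(e^{-sV})$ is left. We select the exponents by optimal transport, and Lieb's constant comes out exactly. The argument works for any trace. It gives a sharp form of Varopoulos's theorem and, on $\R^n$, a proof of Lieb's inequality from the sharp Young inequality. The way transport is used owes much to Barthe \cite{Barthe} and to Cordero-Erausquin, Nazaret, and Villani \cite{CNV}. Integration over an auxiliary scale parameter is familiar from Brunn--Minkowski theory, which leads to the classical case $\alpha=1$ in \cite{BL}.

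In Section \ref{sec:Sobolev} we combine the two steps, and use Mehler's formula to show that the constant is optimal. Sobolev spaces based on exponents other than $2$, which are also considered in \cite{Laf}, are not covered by our method; see Section \ref{sec:open}.

\medskip
{\em Notation and conventions.} The Fourier transform is $\wh a(\zeta)=\int a(w)e^{-2\pi iw\cdot\zeta}\ud w$. The Schatten classes over $L^2(\R^d)$ are denoted by $\Sch_p$, and $\|X\|_p$ always refers to the trace $\tau$. For a symmetric matrix $S$ we write $S[u]=\langle Su,u\rangle$. We identify
\[
\Sigma:=\{\eta\in(0,1)^3:\ \eta_1+\eta_2+\eta_3=1\}
\]
with an open triangle in the $(\eta_1,\eta_2)$-plane. For $\eta\in\Sigma$ we put
\[
\theta_1=\eta_1+\eta_3,\quad \theta_2=\eta_2+\eta_3,\quad \theta_3=\eta_1+\eta_2,\quad
\kappa(\eta)=\Bigl(\frac{\eta_1^{\eta_1}\eta_2^{\eta_2}\eta_3^{\eta_3}}{\theta_1^{\theta_1}\theta_2^{\theta_2}}\Bigr)^{d}.
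\]

\section{Preliminaries}

We collect the results that will be used without proof. General references are \cite{Folland} for the Weyl calculus and \cite{Villani} for optimal transport.

\subsection{The Weyl calculus}
Let $Q_jf=x_jf$ and $P_jf=\frac1i\partial_jf$ on $L^2(\R^d)$. The formula
\[
a(Q,P)=\int_{\R^{2d}}\wh a(u,v)\,e^{2\pi i(uQ+vP)}\ud u\ud v
\]
extends from Schwartz functions to a unitary map from $L^2(\R^{2d})$ onto $\Sch_2$, and $\tau(a(Q,P)b(Q,P))=\int ab$. For $w=(w',w'')\in\R^{2d}$ the unitary operator $W(w)=e^{i(w''Q-w'P)}$ satisfies
\begin{equation}\label{eq:cov}
W(w)\,a(Q,P)\,W(w)^*=\bigl(a(\cdot-w)\bigr)(Q,P).
\end{equation}
Let $g_t(w)=t^{-d}e^{-\pi|w|^2/t}$, so that $\wh{g_t}(\zeta)=e^{-\pi t|\zeta|^2}$, and let $H=\sum_j(Q_j^2+P_j^2)$. In this notation Mehler's formula \cite[Theorem 5.2]{NP} reads
\begin{equation}\label{eq:Mehler}
e^{-tH}=\Bigl(\frac{\pi}{\sinh t}\Bigr)^d g_{\pi\coth t}(Q,P),\qquad t>0.
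\end{equation}

\subsection{The Hausdorff--Young inequality}
If $1\le p\le2$, $\frac1p+\frac1q=1$, and $\wh a\in L^p(\R^{2d})$, then
\begin{equation}\label{eq:HY}
\|a(Q,P)\|_q\le\bigl(p^{1/p}q^{-1/q}\bigr)^d\,\|\wh a\|_{L^p(\R^{2d})}.
\end{equation}
This is due to Klein and Russo \cite{KR} for even $q$, and to Qiu and Xiong \cite{QX} in general.

\subsection{Optimal transport}\label{ss:OT}
Let $m$ be a positive probability density on $\Sigma$ and let $g$ be a compactly supported Borel probability density on $\R^2$. By the theorems of Brenier and McCann \cite[Theorems 2.12 and 4.8]{Villani}, there is a convex function $\Phi$ on $\Sigma$ whose gradient $\Psi$ is bounded and satisfies
\begin{equation}\label{eq:MA}
m=(g\circ\Psi)\det S\quad\text{almost everywhere.}
\end{equation}
Here $S$ is the Hessian of $\Phi$ in the sense of Alexandrov. For a fixed vector $u$, on almost every line parallel to $u$, the function $\Psi\cdot u$ agrees almost everywhere with a nondecreasing function whose derivative in the direction $u$ is $S[u]$ almost everywhere. We also recall that
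\begin{equation}\label{eq:mono}
\int_I\rho(\phi(x))\phi'(x)\ud x\le\int_\R\rho(x)\ud x
\end{equation}
whenever $\phi$ is nondecreasing on an interval $I$ and $\rho\ge0$ is Borel.

\section{The heat semigroup}\label{sec:heat}

We transfer convolution with $g_t$ to operators by setting
\[
T_tX:=\int_{\R^{2d}}g_t(w)\,W(w)XW(w)^*\ud w.
\]
By \eqref{eq:cov} we have $T_t(a(Q,P))=(g_t*a)(Q,P)$. The maps $T_t$ are positivity preserving, unital, trace preserving, and self-adjoint on $\Sch_2$. They form a $C_0$-semigroup on $\Sch_1$ and on $\Sch_2$, whose generator $-\cA$ acts on symbols as $\Delta/4\pi$. For $X\in\Sch_1$ the orbit $t\mapsto T_tX$ is continuously differentiable in $\Sch_1$ for $t>0$, because $t\mapsto g_t$ has this property in $L^1$. For $Y=a(Q,P)\in\Sch_2$ let
\[
\cE(Y):=\pi\int_{\R^{2d}}|\zeta|^2|\wh a(\zeta)|^2\ud\zeta=\lim_{h\downarrow0}\frac1h\tau\bigl(Y^*(Y-T_hY)\bigr)\in[0,\infty].
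\]
Note that $\cE(Y)>0$ unless $Y=0$.

\begin{theorem}[Gaussian estimate]\label{thm:gauss}
For all non-zero positive $X,Y\in\Sch_1$, all $t>0$, and all $\eta\in\Sigma$,
\[
\tau(T_t(X)Y)<\kappa(\eta)\,t^{-d\eta_3}\|X\|_{1/\theta_1}\|Y\|_{1/\theta_2}.
\]
\end{theorem}

The constant is the one for the untwisted convolution with $g_t$. The proof uses a logarithmic Sobolev inequality and a strict form of the Stroock--Varopoulos inequality.

\begin{lemma}\label{lem:LSI}
If $Y\ge0$, $\|Y\|_2=1$, and $c>0$, then
\[
\tau(Y^2\log Y^2)\le c\,\cE(Y)+d\log\frac{4}{e^2c}.
\]
\end{lemma}

\begin{proof}
We may assume that $Y=a(Q,P)$ has $\cE(Y)<\infty$. For $k>2d$ put $\frac1p=\frac12+\frac1k$ and $\frac1q=\frac12-\frac1k$. Jensen's inequality gives $\tau(Y^2\log Y^2)\le k\log\|Y\|_q$. With $\mu(\zeta)=(1+2\pi c|\zeta|^2/k)^{1/2}$, H\"older's inequality gives
\[
\|\wh a\|_p\le\|1/\mu\|_k\|\mu\wh a\|_2=\|1/\mu\|_k\bigl(1+2c\,\cE(Y)/k\bigr)^{1/2}.
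\]
Hence, by \eqref{eq:HY},
\[
\tau(Y^2\log Y^2)\le kd\log\bigl(p^{1/p}q^{-1/q}\bigr)+\log\int_{\R^{2d}}\mu^{-k}\ud\zeta+c\,\cE(Y).
\]
As $k\to\infty$, the first term tends to $d\log(4/e^2)$, and the integral decreases to $\int e^{-\pi c|\zeta|^2}\ud\zeta=c^{-d}$.
\end{proof}

\begin{lemma}\label{lem:SV}
Let $1<p<\infty$ and $\theta=1/p$. If $U\ne0$ is positive and belongs to the domain of $\cA$ in $\Sch_1$, then
\[
4\theta(1-\theta)\,\cE(U^{p/2})\le\tau(U^{p-1}\cA U),
\]
with strict inequality if $p\ne2$.
\end{lemma}

\begin{proof}
Write $U=\sum_i\lambda_iE_i$, where the $E_i$ are the rank one projections associated with an orthonormal basis. The numbers $m_{ij}=\tau(E_iT_hE_j)$ are nonnegative and symmetric, and $\sum_jm_{ij}=\tau(E_i)$. Therefore
\begin{equation}\label{eq:SV}
\tau\bigl(U^{p-1}(I-T_h)U\bigr)-4\theta(1-\theta)\tau\bigl(U^{p/2}(I-T_h)U^{p/2}\bigr)=\frac12\sum_{i,j}m_{ij}\delta(\lambda_i,\lambda_j),
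\end{equation}
where
\[
\delta(\lambda,\mu)=(\lambda-\mu)(\lambda^{p-1}-\mu^{p-1})-4\theta(1-\theta)(\lambda^{p/2}-\mu^{p/2})^2.
\]
The Cauchy--Schwarz inequality, applied to $\int_\mu^\lambda x^{p/2-1}\ud x$, shows that $\delta\ge0$, and that $\delta(\lambda,\mu)>0$ if $p\ne2$ and $\lambda\ne\mu$. Dividing \eqref{eq:SV} by $h$ and letting $h\downarrow0$ gives the inequality.

Let $p\ne2$, and let $E$ be the finite rank spectral projection for the largest eigenvalue $\lambda$ of $U$. The other eigenvalues $\mu$ lie in a compact subset of $[0,\lambda)$, so they satisfy $\delta(\lambda,\mu)\ge\delta_0$ for some $\delta_0>0$. The right-hand side of \eqref{eq:SV} is then at least $\delta_0\tau(E(I-T_h)E)$. In the limit we gain the term $\delta_0\cE(E)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
For $0\le s\le t$ put
\[
\theta=\frac1p=\theta_1-\frac{\eta_3s}{t},\qquad U=T_sX,\qquad Z=\frac{U^{p/2}}{\|U^{p/2}\|_2}.
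\]
As $s$ increases from $0$ to $t$, $\theta$ decreases from $\theta_1$ to $\eta_1$. The function $s\mapsto\log\|U\|_p$ is continuous on $[0,t]$ and continuously differentiable on $(0,t]$. By Lemma \ref{lem:SV}, followed by Lemma \ref{lem:LSI} with $c=4\theta(1-\theta)t/\eta_3$,
\begin{align*}
\frac{{\rm d}}{{\rm d}s}\log\|U\|_p&=\frac{\eta_3}{t}\tau(Z^2\log Z^2)-\frac{\tau(U^{p-1}\cA U)}{\tau(U^p)}\\
&\le\frac{\eta_3}{t}\bigl(\tau(Z^2\log Z^2)-c\,\cE(Z)\bigr)\le\frac{d\eta_3}{t}\log\frac{\eta_3}{e^2t\,\theta(1-\theta)}.
\end{align*}
The first inequality is strict except for at most one value of $s$. A primitive of $\log(e^2\theta(1-\theta))$ is $\theta\log\theta-(1-\theta)\log(1-\theta)$, so integration gives
\[
\log\frac{\|T_tX\|_{1/\eta_1}}{\|X\|_{1/\theta_1}}<d\int_{\eta_1}^{\theta_1}\log\frac{\eta_3}{e^2t\,\theta(1-\theta)}\ud\theta=\log\bigl(\kappa(\eta)t^{-d\eta_3}\bigr).
\]
Since $\eta_1+\theta_2=1$, H\"older's inequality finishes the proof.
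\end{proof}

\section{Transport on the simplex}\label{sec:transport}

This section contains the scalar inequality that produces the sharp constant. Here and in the next section, $d$ may be any positive real number. Fix $\xi>0$. For Borel functions $\rho_1,\rho_2:\R\to[0,\infty)$ and $\eta\in\Sigma$ define
\[
B_\eta[\rho_1,\rho_2](x,y):=K(\eta)\,e^{d(\eta_2-\eta_1)(x-y)}\rho_1(x-\log\theta_1)^{\theta_1}\rho_2(y-\log\theta_2)^{\theta_2},
\]
where $K(\eta)=\kappa(\eta)\,\xi^{-d\eta_3}\theta_1^{2d\theta_1}\theta_2^{2d\theta_2}$. The extremal functions will be
\[
\gamma(x):=\exp(dx-e^x),\qquad G_\xi(x,y):=\frac{\gamma(x)\gamma(y)}{(e^x+e^y+\xi)^{d}}.
\]
Note that $\int\gamma=\Gamma(d)$.

\begin{proposition}\label{prop:transport}
Suppose that $\int\rho_1=\int\rho_2=\Gamma(d)$. If a Borel function $G$ on $\R^2$ satisfies $0\le G\le B_\eta[\rho_1,\rho_2]$ for every $\eta\in\Sigma$, then
\[
\int_{\R^2}G\le\int_{\R^2}G_\xi.
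\]
\end{proposition}

We first describe the extremal case. The map
\[
\Psi^0(\eta):=\Bigl(\log\frac{\xi\eta_1}{\eta_3},\ \log\frac{\xi\eta_2}{\eta_3}\Bigr)
\]
is a diffeomorphism from $\Sigma$ onto $\R^2$. Its Jacobian matrix is
\[
S^0=\begin{pmatrix}\eta_1^{-1}+\eta_3^{-1}&\eta_3^{-1}\\ \eta_3^{-1}&\eta_2^{-1}+\eta_3^{-1}\end{pmatrix},\qquad\det S^0=\frac1{\eta_1\eta_2\eta_3}.
\]
With $u_1=(1,0)$, $u_2=(0,1)$, and $u_3=(1,-1)$ we have
\begin{equation}\label{eq:S0}
S^0[u_1]=\frac{\theta_1}{\eta_1\eta_3},\qquad S^0[u_2]=\frac{\theta_2}{\eta_2\eta_3},\qquad S^0[u_3]=\frac{\theta_3}{\eta_1\eta_2}.
\end{equation}
Let $I^0=\int G_\xi$, and consider the probability density on $\Sigma$ given by
\begin{equation}\label{eq:m}
m:=\frac{(G_\xi\circ\Psi^0)\det S^0}{I^0}=\text{const}\cdot(\eta_1\eta_2)^{d-1}\eta_3^{-d-1}e^{-\xi/\eta_3}.
\end{equation}

\begin{lemma}\label{lem:model}
The following assertions hold for all $\eta\in\Sigma$.
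\begin{enumerate}
\item[\rm(1)] $G_\xi(\Psi^0(\eta))=B_\eta[\gamma,\gamma](\Psi^0(\eta))$.
\item[\rm(2)] If $m_2$ is the marginal density of $\eta_2$ under $m$, then
\[
m(\eta)=\Gamma(d)^{-1}m_2(\eta_2)\,\gamma(\Psi^0_1-\log\theta_1)\,S^0[u_1].
\]
The same holds with the indices $1$ and $2$ interchanged.
\item[\rm(3)] Every positive definite $2\times2$ matrix $S$ satisfies
\[
\frac{\det S}{\det S^0}\le\prod_{j=1}^3\Bigl(\frac{S[u_j]}{S^0[u_j]}\Bigr)^{\theta_j}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\Psi^0(\eta)=(\log s,\log s')$, so that $\eta=(s,s',\xi)/(s+s'+\xi)$. Since $\gamma(\log(s/\theta))^\theta=(s/\theta)^{d\theta}e^{-s}$, the right-hand side equals
\[
e^{-s-s'}\Bigl[ss'\Bigl(\frac{\eta_1}{s}\Bigr)^{\eta_1}\Bigl(\frac{\eta_2}{s'}\Bigr)^{\eta_2}\Bigl(\frac{\eta_3}{\xi}\Bigr)^{\eta_3}\Bigr]^d=e^{-s-s'}\Bigl(\frac{ss'}{s+s'+\xi}\Bigr)^d.
\]

(2) The number $\theta_1=1-\eta_2$ depends only on $\eta_2$, and $\eta_1/(\eta_3\theta_1)=1/\eta_3-1/\theta_1$. It follows that $\gamma(\Psi^0_1-\log\theta_1)S^0[u_1]$ is a function of $\eta_2$ times $\eta_1^{d-1}\eta_3^{-d-1}e^{-\xi/\eta_3}$. By \eqref{eq:m}, so is $m$. For fixed $\eta_2$ the function $\Psi_1^0$ increases from $-\infty$ to $\infty$ with derivative $S^0[u_1]$. The integral of $\gamma(\Psi^0_1-\log\theta_1)S^0[u_1]$ with respect to $\eta_1$ is therefore $\Gamma(d)$.

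(3) This is the determinant inequality of Ball and Barthe (cf.\ \cite{Barthe}). Direct computation and \eqref{eq:S0} give
\[
(S^0)^{-1}=\begin{pmatrix}\eta_1(1-\eta_1)&-\eta_1\eta_2\\-\eta_1\eta_2&\eta_2(1-\eta_2)\end{pmatrix}=\sum_{j=1}^3\theta_j\frac{u_j\otimes u_j}{S^0[u_j]}.
\]
Thus the unit vectors $v_j=(S^0)^{1/2}u_j/S^0[u_j]^{1/2}$ satisfy $\sum_j\theta_jv_j\otimes v_j=I$. For $M=(S^0)^{-1/2}S(S^0)^{-1/2}$, Jensen's inequality gives
\[
\log\det M=\sum_j\theta_j(\log M)[v_j]\le\sum_j\theta_j\log M[v_j],
\]
and $M[v_j]=S[u_j]/S^0[u_j]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transport}]
By monotone convergence we may assume that $G$ is bounded and compactly supported, and that $I:=\int G>0$. Let $\Psi$ and $S$ be as in Subsection \ref{ss:OT}, for the densities $m$ and $G/I$. Since $m>0$, \eqref{eq:MA} shows that $S$ is positive definite almost everywhere. Define $h=\Psi\cdot u_3$, $h^0=\Psi^0\cdot u_3$, and
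\[
R_j=\frac{\rho_j(\Psi_j-\log\theta_j)\,S[u_j]}{\gamma(\Psi^0_j-\log\theta_j)\,S^0[u_j]}\quad(j=1,2),\qquad R_3=\frac{S[u_3]}{S^0[u_3]}.
\]
We apply the hypothesis with parameter $\eta$ at the point $\Psi(\eta)$. By \eqref{eq:MA}, \eqref{eq:m}, and parts (1) and (3) of the lemma, almost everywhere on $\Sigma$ we have
\[
\frac I{I^0}=\frac{G(\Psi)\det S}{G_\xi(\Psi^0)\det S^0}\le e^{d(\eta_2-\eta_1)(h-h^0)}R_1^{\theta_1}R_2^{\theta_2}R_3^{\theta_3}.
\]
Using $\log R\le R-1$ we obtain
\begin{equation}\label{eq:pointwise}
\log\frac I{I^0}\le\sum_{j=1}^3\theta_j(R_j-1)+d(\eta_2-\eta_1)(h-h^0).
\end{equation}
We show that the right-hand side has a nonpositive integral against $m$.

On a line $\eta_2=\text{const}$ the number $\theta_1$ is constant, and $\Psi_1$ is nondecreasing with derivative $S[u_1]$. By part (2) of the lemma and \eqref{eq:mono},
\begin{align*}
\int_\Sigma\theta_1R_1m&=\int_0^1\frac{\theta_1m_2(\eta_2)}{\Gamma(d)}\int_0^{\theta_1}\rho_1(\Psi_1-\log\theta_1)S[u_1]\ud\eta_1\ud\eta_2\\
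&\le\int_0^1\theta_1m_2(\eta_2)\ud\eta_2=\int_\Sigma\theta_1m.
\end{align*}
In the same way, $\int\theta_2R_2m\le\int\theta_2m$.

Next consider a segment $\eta_3=\text{const}$, which is parallel to $u_3$. By \eqref{eq:m}, the function $\eta_1\eta_2m$ vanishes at its endpoints, and its derivative in the direction $u_3$ is $d(\eta_2-\eta_1)m$. The function $h$ is bounded and nondecreasing along the segment, so its distributional derivative is a measure that dominates $S[u_3]$. Integration by parts and \eqref{eq:S0} give
\[
\int_\Sigma d(\eta_2-\eta_1)h\,m\le-\int_\Sigma\eta_1\eta_2S[u_3]\,m=-\int_\Sigma\theta_3R_3m.
\]
For $h^0=\log(\eta_1/\eta_2)$, which is integrable against $m$, the boundary terms vanish as well, and we have the equality
\[
\int_\Sigma d(\eta_2-\eta_1)h^0m=-\int_\Sigma\theta_3m.
\]
These estimates show that all terms in \eqref{eq:pointwise} are integrable against $m$, and that $\log(I/I^0)\le0$.
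\end{proof}

\section{Transference}\label{sec:transf}

Let $\mathscr M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$, and let $L^p$ denote the associated noncommutative $L^p$-spaces. The two examples to keep in mind are the Schatten classes and the ordinary Lebesgue spaces.

\begin{theorem}[Transference]\label{thm:transf}
Let $d>0$, and let $(T_t)_{t>0}$ be a strongly continuous family of bounded positivity preserving operators on $L^2$. Suppose that
\begin{equation}\label{eq:G}
\tau(T_t(X)Y)\le\kappa(\eta)\,t^{-d\eta_3}\|X\|_{1/\theta_1}\|Y\|_{1/\theta_2}
\end{equation}
for all $t>0$, all $\eta\in\Sigma$, and all positive $X,Y\in L^1\cap\mathscr M$. Let $0<\alpha<d$ and $p=2d/(d+\alpha)$. Then, for all positive $X,Y\in L^p\cap L^2$,
\begin{equation}\label{eq:HLS}
\frac1{\Gamma(\alpha)}\int_0^\infty t^{\alpha}\,\tau(T_t(X)Y)\,\frac{{\rm d}t}{t}\le(4\pi)^\alpha C_{d,\alpha}\|X\|_p\|Y\|_p.
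\end{equation}
\end{theorem}

\begin{proof}
We may assume that $\|X\|_p^p=\|Y\|_p^p=\Gamma(d)/\Gamma(2d)$. Put $\nu=d+\alpha$ and
\[
X_s:=\exp(-sX^{-1/\nu}),\qquad s>0,
\]
where the function $\lambda\mapsto\exp(-s\lambda^{-1/\nu})$ is given the value $0$ at $\lambda=0$. This function is at most a constant multiple of $\min(1,\lambda^p)$, so $X_s\in L^1\cap\mathscr M$. By the spectral theorem,
\begin{gather}
X=\frac1{\Gamma(\nu)}\int_0^\infty s^\nu X_s\,\frac{{\rm d}s}s,\qquad\|X_s\|_{1/\theta}=\tau(X_{s/\theta})^\theta,\label{eq:Laplace}\\
\int_0^\infty s^{2d}\tau(X_s)\,\frac{{\rm d}s}s=\Gamma(2d)\|X\|_p^p,\label{eq:mass}
\end{gather}
the first integral converging in $L^2$ as an improper integral. Define $Y_s$ in the same way. By \eqref{eq:mass}, the continuous functions
\[
\rho_1(x)=e^{2dx}\tau(X_{e^x}),\qquad\rho_2(y)=e^{2dy}\tau(Y_{e^y})
\]
both have integral $\Gamma(d)$.

We write $s=e^x$ and $s'=e^y$, insert \eqref{eq:Laplace} for $X$ and $Y$, and substitute $t=\xi/(ss')$. All integrands are nonnegative, so Tonelli's theorem gives
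\begin{equation}\label{eq:triple}
\int_0^\infty t^\alpha\tau(T_t(X)Y)\,\frac{{\rm d}t}t=\frac1{\Gamma(\nu)^2}\int_0^\infty\xi^\alpha\int_{\R^2}F_\xi(x,y)\ud x\ud y\,\frac{{\rm d}\xi}\xi,
\end{equation}
where
\[
F_\xi(x,y):=(ss')^d\,\tau\bigl(T_{\xi/(ss')}(X_s)Y_{s'}\bigr).
\]
By \eqref{eq:G}, for every $\eta\in\Sigma$,
\begin{equation}\label{eq:FB}
F_\xi(x,y)\le(ss')^d\kappa(\eta)\Bigl(\frac{\xi}{ss'}\Bigr)^{-d\eta_3}\|X_s\|_{1/\theta_1}\|Y_{s'}\|_{1/\theta_2}=B_\eta[\rho_1,\rho_2](x,y).
\end{equation}
To check the equality, note that $\|X_s\|_{1/\theta_1}=(s/\theta_1)^{-2d\theta_1}\rho_1(x-\log\theta_1)^{\theta_1}$. The total power of $s$ is thus $d(1+\eta_3-2\theta_1)=d(\eta_2-\eta_1)$, and that of $s'$ is its negative.

Proposition \ref{prop:transport} now shows that $\int F_\xi\le\int G_\xi$ for every $\xi>0$. Integrating first in $\xi$, and then in the variables $s+s'$ and $s/(s+s')$, we find
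\begin{equation}\label{eq:value}
\begin{aligned}
\int_0^\infty\xi^\alpha\int_{\R^2}G_\xi\,\frac{{\rm d}\xi}\xi&=\frac{\Gamma(\alpha)\Gamma(d-\alpha)}{\Gamma(d)}\int_0^\infty\!\!\int_0^\infty\frac{(ss')^de^{-s-s'}}{(s+s')^{d-\alpha}}\,\frac{{\rm d}s}s\,\frac{{\rm d}s'}{s'}\\
&=\Gamma(\alpha)\Gamma(d-\alpha)\Gamma(\nu)\frac{\Gamma(d)}{\Gamma(2d)}.
\end{aligned}
\end{equation}
The left-hand side of \eqref{eq:HLS} is therefore at most
\[
\frac{\Gamma(d-\alpha)}{\Gamma(d+\alpha)}\frac{\Gamma(d)}{\Gamma(2d)}=(4\pi)^\alpha C_{d,\alpha}\Bigl(\frac{\Gamma(d)}{\Gamma(2d)}\Bigr)^{2/p},
\]
where we used that $2/p=1+\alpha/d$. This is the right-hand side of \eqref{eq:HLS}.
\end{proof}

\begin{remark}
Take $\mathscr M=L^\infty(\R^n)$, $d=n/2$, and $T_t=e^{t\Delta/4\pi}$. Then \eqref{eq:G} is the sharp Young inequality \cite{Beckner} in which one of the three functions is a Gaussian, and \eqref{eq:HLS} is Lieb's inequality. Neither rearrangement nor conformal invariance enters the passage from one to the other.
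\end{remark}

\section{Sobolev inequalities for Weyl operators}\label{sec:Sobolev}

We return to the Schatten classes and the semigroup of Section \ref{sec:heat}. For $0<\alpha<d$, the space $\dot H^\alpha(\R^{2d})$ is the completion of the Schwartz class in the norm $\|(-\Delta)^{\alpha/2}a\|_2$, viewed as a space of tempered distributions.

\begin{theorem}[Sharp Sobolev inequality]\label{thm:main}
Let $d\ge1$ be an integer, let $0<\alpha<d$, and put $p=2d/(d+\alpha)$ and $r=2d/(d-\alpha)$. Let $C_{d,\alpha}$ be given by \eqref{eq:C}.
\begin{enumerate}
\item[\rm(1)] If $X=b(Q,P)$ is a non-zero element of $\Sch_p$, then
\[
\|(-\Delta)^{-\alpha/2}b\|_{L^2(\R^{2d})}^2<C_{d,\alpha}\|X\|_p^2.
\]
\item[\rm(2)] If $a$ is a non-zero element of $\dot H^\alpha(\R^{2d})$, then $a(Q,P)\in\Sch_r$ and
\[
\|a(Q,P)\|_r^2<C_{d,\alpha}\|(-\Delta)^{\alpha/2}a\|_{L^2(\R^{2d})}^2.
\]
\end{enumerate}
In neither inequality can $C_{d,\alpha}$ be replaced by a smaller constant.
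\end{theorem}

By Theorem \ref{thm:gauss}, Theorem \ref{thm:transf} applies to our semigroup. The next two lemmas show that the resulting inequality is strict and that its constant is optimal. Recall that $\Sch_p\subseteq\Sch_2$.

\begin{lemma}\label{lem:strict}
The inequality \eqref{eq:HLS} is strict for all non-zero positive $X,Y\in\Sch_p$.
\end{lemma}

\begin{proof}
We use the notation of the proof of Theorem \ref{thm:transf}. The function $\widetilde F_\xi:=\inf_{\eta\in\Sigma}B_\eta[\rho_1,\rho_2]$ is upper semicontinuous in $(\xi,x,y)$, and Proposition \ref{prop:transport} applies to it. It therefore suffices to show that, for each $(x,y)$, we have $F_\xi(x,y)<\widetilde F_\xi(x,y)$ for all large $\xi$. By Theorem \ref{thm:gauss} the inequality in \eqref{eq:FB} is strict for each $\eta\in\Sigma$, so we only need to know that the infimum is attained in $\Sigma$.

The function $\theta\mapsto\|X_s\|_{1/\theta}=\tau(X_{s/\theta})^\theta$ is smooth and positive on $(0,\infty)$, and tends to $\|X_s\|_\infty>0$ as $\theta\downarrow0$. The same is true for $Y_{s'}$. By \eqref{eq:FB}, $\eta\mapsto\log B_\eta$ extends continuously to $\overline\Sigma$, and has a minimum there.

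At the vertices $(1,0,0)$ and $(0,1,0)$ its value does not depend on $\xi$, whereas its value at the centre of $\Sigma$ tends to $-\infty$ as $\xi\to\infty$. For large $\xi$ the minimum is thus not at one of these two vertices. Near any other boundary point, $\theta_1$ and $\theta_2$ are positive, so $\log B_\eta$ is the sum of $d\sum_j\eta_j\log\eta_j$ and a smooth function. Its derivative in the direction of the centre is then $-\infty$, and such a point is not a minimum either.
\end{proof}

\begin{lemma}\label{lem:sharp}
The constant in \eqref{eq:HLS} is optimal, even for $X=Y$.
\end{lemma}

\begin{proof}
For $\varepsilon>0$ take $X=(I+\pi\varepsilon H)^{-\nu}$, with $\nu=d+\alpha$. Then $X_s=e^{-s}e^{-\pi\varepsilon sH}$. By Mehler's formula \eqref{eq:Mehler},
\[
\tau(X_s)=e^{-s}\Bigl(\frac\pi{\sinh\pi\varepsilon s}\Bigr)^d\le e^{-s}(\varepsilon s)^{-d},
\]
and \eqref{eq:mass} gives $\|X\|_p^2\le\varepsilon^{-\nu}(\Gamma(d)/\Gamma(2d))^{2/p}$. Since $\int(g_t*g_v)g_{v'}=(t+v+v')^{-d}$, Mehler's formula also gives
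\[
\tau(T_t(X_s)X_{s'})=\frac{\tau(X_s)\,\tau(X_{s'})}{(t+\pi\coth\pi\varepsilon s+\pi\coth\pi\varepsilon s')^{d}}.
\]
It follows that $\varepsilon^dF_{\xi/\varepsilon}(x,y)\to G_\xi(x,y)$ pointwise as $\varepsilon\downarrow0$. We replace $\xi$ by $\xi/\varepsilon$ in \eqref{eq:triple}, and use Fatou's lemma and \eqref{eq:value}, to obtain
\[
\liminf_{\varepsilon\downarrow0}\frac{\varepsilon^\nu}{\Gamma(\alpha)}\int_0^\infty t^\alpha\tau(T_t(X)X)\,\frac{{\rm d}t}t\ge(4\pi)^\alpha C_{d,\alpha}\Bigl(\frac{\Gamma(d)}{\Gamma(2d)}\Bigr)^{2/p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $X=b(Q,P)\in\Sch_2$ we have $\tau(X^*T_tX)=\int e^{-\pi t|\zeta|^2}|\wh b|^2\ud\zeta$, and hence
\[
\|(-\Delta)^{-\alpha/2}b\|_2^2=\frac{(4\pi)^{-\alpha}}{\Gamma(\alpha)}\int_0^\infty t^\alpha\tau(X^*T_tX)\,\frac{{\rm d}t}t.
\]
For positive $X$, assertion (1) is thus Lemma \ref{lem:strict}, and its optimality is Lemma \ref{lem:sharp}. For general $X$, with polar decomposition $X=J|X|$, and any unitary $W$, the Cauchy--Schwarz inequality in $\Sch_2$ gives
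\begin{align*}
|\tau(X^*WXW^*)|&\le\bigl\||X|^{1/2}J^*WJ|X|^{1/2}\bigr\|_2\,\bigl\||X|^{1/2}W^*|X|^{1/2}\bigr\|_2\\
&=\tau\bigl(|X^*|W|X^*|W^*\bigr)^{1/2}\,\tau\bigl(|X|W|X|W^*\bigr)^{1/2}.
\end{align*}
We take $W=W(w)$, integrate against $t^{\alpha-1}g_t(w)\ud w\ud t$, and apply the Cauchy--Schwarz inequality once more. Since $|X|$ and $|X^*|$ have the same $\Sch_p$-norm as $X$, assertion (1) follows from the positive case.

The exponents $p$ and $r$ are conjugate. For a Schwartz function $a$ and $X=b(Q,P)\in\Sch_p$,
\begin{equation}\label{eq:dual}
|\tau(a(Q,P)X)|=\Bigl|\int ab\Bigr|\le\|(-\Delta)^{\alpha/2}a\|_2\,\|(-\Delta)^{-\alpha/2}b\|_2.
\end{equation}
By (1), the Weyl calculus therefore extends to a bounded map from $\dot H^\alpha$ to $\Sch_r$. The extension agrees with the usual quantisation of tempered distributions, since both are continuous when tested against pairs of Schwartz functions. The estimate in \eqref{eq:dual} persists for $a\in\dot H^\alpha$. Choosing $X$ with $\|X\|_p=1$ and $\tau(a(Q,P)X)=\|a(Q,P)\|_r$, we obtain (2) from (1). Conversely, taking the supremum over $a$ shows that any constant which is admissible in (2) is admissible in (1). Thus the constant in (2) is optimal too.
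\end{proof}

For $\alpha=1$ the theorem takes the form of an uncertainty principle.

\begin{corollary}\label{cor:WY}
Let $d\ge2$ and $r=2d/(d-1)$. If $X$ and all the commutators $[Q_j,X]$ and $[P_j,X]$ are Hilbert--Schmidt, then
\[
\sum_{j=1}^d\Bigl(\Tr\bigl|[Q_j,X]\bigr|^2+\Tr\bigl|[P_j,X]\bigr|^2\Bigr)\ge2d(d-1)\Bigl(\frac{\Gamma(d)}{\Gamma(2d)}\Bigr)^{1/d}\bigl(\Tr|X|^r\bigr)^{2/r}.
\]
The constant is optimal.
\end{corollary}

\begin{proof}
If $X=a(Q,P)$, then the symbols of the commutators are, up to factors $\pm i$, the partial derivatives of $a$. The left-hand side is therefore $(2\pi)^{-d}\|\nabla a\|_2^2$. Moreover, $\|X\|_r^2=(2\pi)^{d-1}(\Tr|X|^r)^{2/r}$, and the constant in the statement equals $1/(2\pi C_{d,1})$. The result follows from Theorem \ref{thm:main}(2), the optimality because Schwartz symbols are dense in $\dot H^1$.
\end{proof}

When $X$ is the square root of a density operator, the left-hand side is twice the sum of its Wigner--Yanase skew informations with respect to the $Q_j$ and the $P_j$.

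\section{Open problems}\label{sec:open}

Our proof uses the Hilbert space structure of $\dot H^\alpha$, through the duality \eqref{eq:dual}. This leaves the following problem from the circle of questions in \cite{Laf}.

\begin{enumerate}
\item[\rm(1)] To find the best constants in the quantum Sobolev inequalities in which the commutators are measured in $\Sch_p$ with $p\ne2$. The case $p=1$ is a quantum isoperimetric problem.
\end{enumerate}

We have also relied on the fact that the classical optimisers are explicit superpositions of Gaussians. Off the diagonal they are not known, but one may still try to compare the two constants.

\begin{enumerate}
\item[\rm(2)] To decide whether $\cA^{-\alpha}:\Sch_p\to\Sch_q$ has the same norm as its classical counterpart whenever $1<p<q<\infty$ and $\frac1p-\frac1q=\frac\alpha d$.
\end{enumerate}

Finally, the inequalities of Theorem \ref{thm:main} are strict because Weyl operators in $\Sch_p$ have discrete spectrum, which suggests a quantitative version.

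\begin{enumerate}
\item[\rm(3)] To find a remainder term in Theorem \ref{thm:main} that has the correct order in the semiclassical limit.
\end{enumerate}

\end{document}
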